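# Optimal convergence of the discontinuous Galerkin method for advection-diffusion problems on randomly triangulated surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the discontinuous Galerkin (DG) method of degree $k$, with upwinding and interior penalty (IP), for a linear advection-diffusion problem on a closed surface in $\mathbb R^3$. When advection dominates, the classical $L^2$ error bound is $O(h^{k+1/2})$. It cannot be improved on arbitrary meshes, yet computations on unstructured meshes usually show order $k+1$. We prove that the order is $k+1$, up to a logarithmic factor, on random triangulations whose statistics have short range and vary smoothly. The estimate holds in mean square and almost surely, for every degree and every Lipschitz velocity field, and uniformly in the diffusion coefficient down to zero. The mesh need not be periodic or aligned with the flow. The proof writes the truncation error as the image of a local corrector plus a sum of orthogonal martingale differences.

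*Keywords:* discontinuous Galerkin; upwind method; interior penalty; surface partial differential equations; random meshes; error analysis.

## 1. Introduction

Finite element methods for partial differential equations on surfaces go back to Dziuk (1988). Dedner, Madhavan & Stinner (2013) introduced DG methods in this setting. They proved that the piecewise linear IP method for $-\Delta_\Gamma u+u=f$ has $L^2$ error $O(h^2)$, and Antonietti et al. (2015) obtained order $k+1$ for degree $k$. The main reason for using DG methods, however, is their behaviour when advection dominates. In that regime the surface analysis of Dedner & Madhavan (2015) gives half an order less.

This loss is an old difficulty which is already present in the plane. For the upwind method of Reed & Hill (1973), Lesaint & Raviart (1974) proved order $k$, and Johnson & Pitkäranta (1986) improved this to $k+\frac12$. The same order holds with a small diffusion term (Houston, Schwab & Süli, 2002). The specially constructed meshes of Peterson (1991) and Richter (2008) show that $k+\frac12$ is sharp on quasi-uniform triangulations, even for smooth solutions.

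Order $k+1$ has been proved on Cartesian and semi-uniform meshes (Lesaint & Raviart, 1974; Richter, 1988; Liu, Shu & Zhang, 2020) and on meshes fitted to the flow (Cockburn, Dong & Guzmán, 2008; Cockburn et al., 2010). These results do not explain why it is routinely observed on meshes with no structure at all.

We give an explanation by showing that order $k+1$ is the typical behaviour. For a large class of random triangulations we prove
$$
\big(\mathbb E\|u-u_h\|_{L^2(\Gamma)}^2\big)^{1/2}\le C|\log h|^q\,h^{k+1}\|u\|_{W^{k+2,\infty}(\Gamma)},
$$
with $C$ independent of the diffusion coefficient. The class contains randomly perturbed lattices and Delaunay triangulations of locally generated, well-spaced random points. The scheme is not modified, and the velocity may have zeros and closed streamlines. To our knowledge the estimate is new even for constant velocity on a flat torus and $k=0$.

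The mechanism is as follows. Each piece of the mesh produces an error which travels downstream. On Peterson's meshes these contributions reinforce one another. On a random mesh they become orthogonal once a local corrector has been subtracted. The sum of their squares is then a Hilbert–Schmidt norm, and the dissipation of the upwind flux bounds it by exactly the required amount.

Several tools are borrowed. Correctors for upwind schemes appear in Richter (1988) and, for $k=0$, in Bouche, Ghidaglia & Pascal (2005). Our weighted estimates follow Johnson, Nävert & Pitkäranta (1984) and Guzmán (2006). The splitting into a corrector and a martingale is modelled on Gordin (1969). Resampling of single variables is a standard device in stochastic homogenisation (Gloria & Otto, 2011), and independence of upstream and downstream variables is exploited for random walks by Rassoul-Agha & Seppäläinen (2005). The probabilistic analysis of Delarue & Lagoutière (2011) is of a different kind: it treats a fixed mesh and gives order $\frac12$ for $k=0$.

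Section 2 states the problem, and Section 3 defines the scheme and the meshes. In Section 4 we state the error estimate and reduce it to the existence of a corrector in the plane, which is constructed in Section 5. Section 6 treats time-dependent problems and the scheme posed on the polyhedral surface.

## 2. Notation and Setting

Let $\Gamma\subset\mathbb R^3$ be a smooth compact connected surface without boundary, and let $\xi$ be the closest point projection onto $\Gamma$ from a tubular neighbourhood. We write $\nabla$, $\operatorname{div}$ and $\Delta$ for the tangential operators. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ denote the $L^2$ product and norm, on $\Gamma$ or on $\mathbb R^2$ according to context, and $\|\cdot\|_U$ is the norm of $L^2(U)$.

Let $w$ be a Lipschitz tangential vector field, and let $\sigma\in L^\infty(\Gamma)$ satisfy
$$
\sigma-\tfrac12\operatorname{div}w\ge\sigma_0>0 . \tag{2.1}
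$$
For a diffusion coefficient $\nu\in[0,1]$ we consider the following problem.

$(\mathbf P_\Gamma)$ Find $u$ such that
$$
-\nu\Delta u+w\cdot\nabla u+\sigma u=f\quad\text{on }\Gamma .
$$

We fix a degree $k\ge0$ and assume that $u\in W^{k+2,\infty}(\Gamma)$. If $k=0$ we take $\nu=0$.

We write $X\lesssim Y$ if $X\le CY$ with a deterministic constant independent of $h$, $\nu$ and $u$. For a random function $v$ we put $\|v\|_{\mathbb E}=(\mathbb E\|v\|^2)^{1/2}$.

## 3. Approximation and Properties

### 3.1 The scheme

Let $\Gamma_h$ be a conforming triangulated surface with vertices on $\Gamma$ such that $\xi:\Gamma_h\to\Gamma$ is bijective. Its triangles have diameter $\lesssim h$ and inradius $\gtrsim h$, and $h$ is small. Their images $K$ under $\xi$ triangulate $\Gamma$.

Let $V_h$ consist of the functions $v$ on $\Gamma$ for which $v\circ\xi$ is a polynomial of degree at most $k$ on each flat triangle. Let $P_h$ be the lift of the $L^2$ projection on the flat triangles.

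On $\partial K$, let $n$ be the outward conormal, $[v]$ the inner trace minus the outer trace, and $\{v\}$ their average. With $s^-=\max(-s,0)$, define
$$
\begin{aligned}
a_h(v,z)&=\sum_K\Big(\int_K\nabla v\cdot\nabla z-\frac12\int_{\partial K}\big([v]\{\nabla z\}+[z]\{\nabla v\}\big)\cdot n\Big)+\sum_{e}\frac{\gamma}{|e|}\int_{e}([v][z])\circ\xi,\\
b_w(v,z)&=\sum_K\Big(\int_K(w\cdot\nabla v)z+\int_{\partial K}(w\cdot n)^-[v]z\Big),\\
L_w(v,z)&=\nu a_h(v,z)+b_w(v,z).
\end{aligned}
$$
Here $e$ runs over the edges of $\Gamma_h$, and the penalty $\gamma$ is a sufficiently large constant. Apart from its mass term, $a_h$ is the lifted IP form of Dedner et al. (2013).

$(\mathbf P_h)$ Find $u_h\in V_h$ such that
$$
L_w(u_h,z)+(\sigma u_h,z)=(f,z)\qquad\forall z\in V_h .
$$

We use the seminorm
$$
|v|_{DG}^2=\sum_K\big(\|\nabla v\|_K^2+h\|\nabla v\|_{\partial K}^2+h^{-1}\|[v]\|_{\partial K}^2\big).
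$$

**Lemma 3.1.** *For piecewise smooth $v,z$ we have $|a_h(v,z)|\lesssim|v|_{DG}|z|_{DG}$ and*
$$
\begin{aligned}
|b_w(v,z)|&\lesssim\|w\|_\infty|v|_{DG}\Big(\|z\|^2+h\sum_K\|z\|_{\partial K}^2\Big)^{1/2},\\
b_w(v,z)&=b_{-w}(z,v)-(v\operatorname{div}w,z),\\
b_w(v,v)&=\frac14\sum_K\int_{\partial K}|w\cdot n|[v]^2-\frac12(v\operatorname{div}w,v).
\end{aligned}\tag{3.1}
$$
*Moreover $a_h(v,v)\gtrsim|v|_{DG}^2$ on $V_h$. Hence $(\mathbf P_h)$ has a unique solution. The exact solution satisfies the same equations.*

*Proof.* These facts follow from elementwise integration by parts and from trace and inverse inequalities, as in Arnold et al. (2002). The inequalities transfer from the flat triangles because $\xi$ is uniformly bi-Lipschitz on them. ∎

### 3.2 Random triangulations

**Definition 3.2.** Let $\omega=(\omega_y)_{y\in\mathbb Z^2}$ be independent and identically distributed random variables with values in any measurable space. A *homogeneous random triangulation* is a conforming triangulation $\mathcal T(\omega)$ of $\mathbb R^2$, depending measurably on $\omega$, such that for some $\ell\ge1$:

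- (M1) Translating $\omega$ by a lattice vector translates $\mathcal T(\omega)$ by that vector.
- (M2) The triangles meeting $y+[0,1]^2$ depend only on the $\omega_{y'}$ with $|y'-y|\le\ell$.
- (M3) All triangles have diameter at most $\ell$ and inradius at least $1/\ell$.
- (M4) For each fixed direction, almost surely no edge is parallel to it.

Properties (M1)–(M3) are required for every $\omega$.

On a surface we ask that the mesh be locally a smooth image of such a triangulation. A finite set $Z\subset\Gamma$ of exceptional points is allowed, so that there is no restriction on the topology. Put $d_Z=\min(1,\operatorname{dist}(\cdot,Z))$.

**Definition 3.3.** A family of random surfaces $\Gamma_h$ as in Section 3.1 is *locally homogeneous* if there are $\mathcal T$, $Z$ and $C_0$ with the following property. Whenever $d_Z(x)\ge C_0h$, there is a deterministic $C_0$-bi-Lipschitz chart $\Psi:B_{d_Z(x)/C_0}\to\Gamma$ with
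$$
|\Psi(0)-x|\le C_0h,\qquad |D^2\Psi|\le C_0/d_Z(x),
$$
and a copy of $\mathcal T$ such that $\Psi$ maps the vertices of each triangle of $h\mathcal T$ in this disc to the vertices of a triangle of $\Gamma_h$. The probability space may be enlarged to carry these copies.

**Example 3.4.** Move each vertex of the unit equilateral lattice independently and uniformly within a disc of radius $\frac14$. Keep the edges, or replace them by the Delaunay edges. After a linear change of coordinates, both constructions satisfy (M1)–(M4).

More generally, take any point set produced from $\omega$ by a local, translation invariant rule. Suppose that it is uniformly separated, has no large holes, and almost surely contains no pair of points in a prescribed direction. Then its Delaunay triangulation qualifies, with ties broken by a fixed local rule.

Every $\Gamma$ carries locally homogeneous families. Glue unit equilateral triangles into a surface homeomorphic to $\Gamma$. Use flat charts away from the vertices, and the chart $(r,\vartheta)\mapsto re^{6i\vartheta/m}$ at a vertex of degree $m$. The resulting smooth surface is diffeomorphic to $\Gamma$. Fix a diffeomorphism and let $Z$ be the image of the vertices. In flat coordinates this map is bi-Lipschitz with second derivatives $O(1/d_Z)$. Now subdivide into equilateral triangles of side $h$, randomise as above, and map the vertices to $\Gamma$. Within distance $O(h)$ of $Z$, complete the mesh in any shape-regular way.

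### 3.3 The planar operator

In the plane we work at unit mesh size. Let $V=V(\omega)$ be the space of piecewise polynomials of degree at most $k$ on $\mathcal T(\omega)$, and let $P$ be the elementwise $L^2$ projection onto it. Let $K^*$ be the union of $K$ and its three neighbours.

For $j\in\mathbb Z^2$, *block* $j$ is the union of the triangles with barycentre in $j+[0,1)^2$. We write $v_j$ for the restriction of $v$ to this block, extended by zero. Fix $\ell_0\ge10\ell$ so large that the triangles of block $j$ and their neighbours

- lie within distance $\ell_0$ of $j$,
- belong to blocks with index within distance $\ell_0$ of $j$, and
- are determined by the $\omega_y$ with $|y-j|\le\ell_0$.

Given a vector field $\beta$, a matrix field $a$ and a number $\mu\in[0,1]$, define $Av=A_{\beta,a}v\in V$ by
$$
(Av,z)=b_\beta(v,z)+\mu\,d_a(v,z)\qquad\text{for all }z\in V\text{ of bounded support}.
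$$
Here $b_\beta$ is the planar upwind form, and $d_a$ is the IP form for $-\operatorname{div}(a\nabla\cdot)$ with penalty $\gamma/|e|$. For piecewise polynomials of degree at most $k+1$ and bounded, piecewise continuous coefficients,
$$
\|Av\|_K\lesssim\|v\|_{K^*},\qquad
\|(A_{\beta,a}-A_{\beta',a'})v\|_K\lesssim\sup_{K^*}\big(|\beta-\beta'|+|a-a'|\big)\|v\|_{K^*}. \tag{3.2}
$$

We call $(\beta,a)$ *$\varepsilon$-admissible* if both fields are $\varepsilon$-Lipschitz, $\beta_1\ge\frac12$, $|\beta|\le2$, and $a$ is symmetric with eigenvalues in a fixed compact subset of $(0,\infty)$ determined by $C_0$. We take $\gamma$ large enough that $d_a$ is uniformly coercive for all such $a$.

Finally, for $|\alpha|=k+1$ put $\eta^\alpha=x^\alpha-Px^\alpha$. Translating $x^\alpha$ changes it by a polynomial of degree at most $k$. Hence $\eta^\alpha$ is bounded and *stationary*, meaning that it is translated along with $\omega$.

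## 4. Convergence

**Theorem 4.1.** *Let $(\Gamma_h)$ be locally homogeneous, and let $u$ and $u_h$ solve $(\mathbf P_\Gamma)$ and $(\mathbf P_h)$. There is an exponent $q$, depending only on $k$, such that for small $h$ and uniformly in $\nu$,*
$$
\|u-u_h\|_{\mathbb E}\lesssim|\log h|^q\,h^{k+1}\|u\|_{W^{k+2,\infty}(\Gamma)} .
$$
*Along the sequence $h=2^{-i}$, almost surely $\|u-u_h\|=O(|\log h|^{q+1}h^{k+1})$.*

The power $k+1$ is that of best approximation from $V_h$, so it cannot be improved.

For a functional $F$ on $V_h$, let $\|F\|_*=\sup_{z\in V_h}|F(z)|/\|z\|$. The theorem rests on an approximation of $u$ whose residual is of order $k+1$ in this norm.

**Lemma 4.2.** *There is a random linear map $I_h:W^{k+2,\infty}(\Gamma)\to V_h$ such that*
$$
\mathbb E\|u-I_hu\|^2+\mathbb E\|L_w(u-I_hu,\cdot)\|_*^2\lesssim|\log h|^{2q}h^{2k+2}\|u\|_{W^{k+2,\infty}(\Gamma)}^2 .
$$

We first complete the proof of the theorem, assuming this lemma.

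*Proof of Theorem 4.1.* Put $z=u_h-I_hu$. By Lemma 3.1 and (2.1),
$$
\sigma_0\|z\|^2\le L_w(z,z)+(\sigma z,z)=L_w(u-I_hu,z)+(\sigma(u-I_hu),z).
$$
Lemma 4.2 now gives the first claim. With $h_i=2^{-i}$, the series $\sum_i i^{-2q-2}h_i^{-2k-2}\|u-u_{h_i}\|^2$ has finite expectation, which gives the second. ∎

We obtain $I_h$ by correcting $P_h$. Where diffusion dominates at the scale of the mesh, the Aubin–Nitsche argument supplies the correction on any mesh.

**Lemma 4.3.** *Let $k\ge1$, $h^2\le\nu\le1$ and $M\ge1$. Let $\eta$ be piecewise $C^1$ with $|\eta|+h|\nabla\eta|\lesssim h^{k+1}$, and supported on triangles which meet $\{|w|<M\nu/h\}$. Then there is $\chi\in V_h$, linear in $\eta$, with*
$$
\|\chi\|+\|L_w(\eta+\chi,\cdot)\|_*\le C(M)h^{k+1}.
$$

*Proof.* Since $h\le\nu/h$, we can choose a large constant $M_1$ such that $|w|\le M_1\nu/h$ on the support of $\eta$. Put $\tilde w=w\min\{1,3M_1\nu/(h|w|)\}$. This field is uniformly Lipschitz and satisfies $|\tilde w|\lesssim\nu/h$.

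For a large constant $\Lambda$, define $\tilde\chi\in V_h$ and $v=\eta+\tilde\chi$ by
$$
L_{\tilde w}(v,z)+\Lambda(v,z)=0\qquad\forall z\in V_h .
$$
By (3.1), $|L_{\tilde w}(\eta,z)|\lesssim\nu h^k|z|_{DG}+h^{k+1}\|z\|$. Testing with $\tilde\chi$ therefore gives
$$
|v|_{DG}\lesssim h^k,\qquad\|v\|\lesssim\nu^{1/2}h^k .
$$

Let $-\nu\Delta z-\operatorname{div}(\tilde wz)+\Lambda z=v$. Then $\nu\|\nabla z\|^2+\|z\|^2\lesssim\|v\|^2$. Integration by parts shows that $|(\tilde w\cdot\nabla z,\Delta z)|\lesssim\|\nabla z\|^2$. Testing with $\Delta z$ thus gives $\|z\|_{H^2}\lesssim\nu^{-1}\|v\|$. Consequently
$$
\begin{aligned}
\|v\|^2&=L_{\tilde w}(v,z-P_hz)+\Lambda(v,z-P_hz)\\
&\lesssim\big(\nu h|v|_{DG}+h^2\|v\|\big)\nu^{-1}\|v\|\lesssim h^{k+1}\|v\| .
\end{aligned}
$$

Take a function of $|w|$ which equals $1$ for $|w|\le M_1\nu/h$, vanishes for $|w|\ge2M_1\nu/h$, and is linear in between. Let $\theta$ be its value at one point of each triangle. Put $\chi=\theta\tilde\chi$. Then $\eta+\chi=\theta v$, and $L_w(\theta v,\cdot)=L_{\tilde w}(\theta v,\cdot)$.

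Neighbouring values of $\theta$ differ by $O(h^2/\nu)$, while $L_{\tilde w}$ couples neighbouring triangles with $L^2$ norm $O(\nu/h^2)$. Hence, for $z\in V_h$,
$$
|L_{\tilde w}(\theta v,z)-L_{\tilde w}(v,\theta z)|\lesssim h^{k+1}\|z\| .
$$
Since $L_{\tilde w}(v,\theta z)=-\Lambda(v,\theta z)$, the lemma follows. ∎

Where advection dominates we need the following result, which is the main part of the paper.

**Proposition 4.4.** *Let $\mathcal T$ be a homogeneous random triangulation. Let $\varepsilon$ be small, $(\beta,a)$ be $\varepsilon$-admissible, $\mu\in[0,1]$ and $|\alpha|=k+1$. Let $\phi$ be deterministic, $\varepsilon$-Lipschitz, bounded by $1$ and supported in $B_{1/\varepsilon}$. Then there is a random $\chi\in V$, linear in $\phi$ and supported in $B_{4/\varepsilon}$, such that*
$$
\varepsilon\|\chi\|_{\mathbb E}+\Big\|A\Big(\sum_j\phi(j)\eta_j^\alpha+\chi\Big)\Big\|_{\mathbb E}\le C|\log\varepsilon|^{q_0}.
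$$
*The constant $C$ is independent of $\varepsilon,\beta,a,\mu,\phi$, and $q_0$ depends only on $k$.*

Without $\chi$, the second term would in general be of size $1/\varepsilon$.

*Proof of Lemma 4.2.* Assume $\|u\|_{W^{k+2,\infty}}=1$ and put $\eta=u-P_hu$, so that $|\eta|+h|\nabla\eta|\lesssim h^{k+1}$.

*Step 1: localisation.* Choose a small constant $c$ and then a large constant $M$. Set
$$
r=\min(d_Z,|w|),\qquad\mathcal A=\{r\ge Mh,\ |w|\ge M\nu/h\}.
$$
The function $r$ is Lipschitz. A Whitney covering therefore provides points $x_i\in\mathcal A$, with $r_i=r(x_i)$, and smooth functions $\varphi_i\ge0$ supported within distance $cr_i$ of $x_i$, such that
$$
|\nabla\varphi_i|\lesssim1/r_i,\qquad \sum_i\varphi_i\le1,\qquad \sum_i\varphi_i=1\ \text{ on }\mathcal A .
$$
The balls $U_i$ with centre $x_i$ and radius $20C_0^2cr_i$ have bounded overlap. On $U_i$, the functions $r$ and $|w|$ are comparable to their values at $x_i$.

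*Step 2: the complement of $\mathcal A$.* Write $(1-\sum_i\varphi_i)\eta=\eta'+\eta''$. If $\nu\ge h^2$, let $\eta'$ be the part on the triangles which meet $\{|w|<M\nu/h\}$. Otherwise let $\eta'=0$. Lemma 4.3 gives a corrector $\chi'$ for $\eta'$.

On the triangles carrying $\eta''$ and their neighbours, we have $r\lesssim h$ and $\nu/h^2\lesssim1+|w|/h$. Inverse inequalities yield
$$
\|L_w(\eta'',\cdot)\|_*^2\lesssim h^{2k+2}\int_{\{r\lesssim h\}}\big(1+|w|^2/h^2\big)\lesssim h^{2k+2}.
$$
The last step uses that $|w|\lesssim h$ on this set, except on an area $O(h^2)$ around $Z$.

*Step 3: the pieces $\varphi_i\eta$.* Let $\Psi$ be the chart at $x_i$, let $J$ be its area element, and put $\varepsilon=h/(2C_0cr_i)$. On $B_{5/\varepsilon}$ define
$$
\beta(x)=s_i^{-1}\big(J\,D\Psi^{-1}w\circ\Psi\big)(hx),\qquad a(x)=\big(J(D\Psi^TD\Psi)^{-1}\big)(hx),
$$
where $s_i$ is chosen so that $|\beta(0)|=1$. Then $s_i$ is comparable to $|w(x_i)|$, and $\mu=\nu/(hs_i)\le1$ for large $M$.

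Both fields have Lipschitz constant $O(h/r_i)$, which is at most $\varepsilon/25$ for small $c$. Extend them to $\mathbb R^2$ by radial retraction. After a symmetry of $\mathbb Z^2$, which preserves (M1)–(M4), they are $\varepsilon$-admissible.

Let $X$ be the piecewise affine interpolant of $\Psi(h\,\cdot)$ on $\mathcal T$, and write $\hat v=v\circ\xi\circ X$. This identifies $V_h$ locally with $V$, and $\|v\|$ is comparable to $h\|\hat v\|$. Since $D(\xi\circ X)=h(D\Psi(h\,\cdot)+O(\varepsilon))$, a change of variables gives
$$
L_w(v,z)=hs_i\,(A_{\tilde\beta,\tilde a}\hat v,\hat z),\qquad|\tilde\beta-\beta|+|\tilde a-a|\lesssim\varepsilon, \tag{4.1}
$$
whenever $\hat v$ is supported in $B_{4/\varepsilon}$. The penalty term is an edge average and is unchanged by the transformation.

Put $\bar u=u\circ\xi$, so that $\hat\eta=(1-P)(\bar u\circ X)$. Taylor expansion on each triangle gives
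$$
\widehat{\varphi_i\eta}=h^{k+1}\sum_{|\alpha|=k+1}\sum_j\phi_\alpha(j)\eta_j^\alpha+O(\varepsilon h^{k+1}) \tag{4.2}
$$
in the piecewise $W^{1,\infty}$ norm, where
$$
\phi_\alpha(x)=\frac1{\alpha!}\Big(\varphi_i(\Psi)\,D^{k+1}\bar u(\Psi)\big[(\partial_1\Psi)^{\alpha_1},(\partial_2\Psi)^{\alpha_2}\big]\Big)(hx).
$$
Up to a constant factor, each $\phi_\alpha$ satisfies the assumptions of Proposition 4.4. Let $\hat\chi^{(i)}$ be $h^{k+1}$ times the sum of the corresponding correctors.

The remainder in (4.2) lives on an area $O(\varepsilon^{-2})$. Using also (3.2) and (4.1), we obtain
$$
\begin{aligned}
\mathbb E\|\chi^{(i)}\|^2&\lesssim|\log h|^{2q_0}h^{2k+2}r_i^2,\\
\mathbb E\|L_w(\varphi_i\eta+\chi^{(i)},\cdot)\|_*^2&\lesssim|\log h|^{2q_0}h^{2k+2}s_i^2 .
\end{aligned}
$$

*Step 4: summation.* These functions and functionals are supported in the $U_i$. Moreover $\sum_ir_i^2\lesssim1$, and
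$$
\sum_is_i^2\lesssim\int_{\{r\ge h\}}\frac{|w|^2}{r^2}\lesssim\int_{\{d_Z\ge h\}}d_Z^{-2}\lesssim|\log h| .
$$
The lemma follows with $I_hu=P_hu-\chi'-\sum_i\chi^{(i)}$ and $q=q_0+\frac12$. ∎

## 5. Construction of the Planar Corrector

This section proves Proposition 4.4. All constants are independent of $\varepsilon$, $\mu$ and the admissible coefficients. Put
$$
|v|_{1,K}^2=\|\nabla v\|_{K^*}^2+\|[v]\|_{\partial K}^2,\qquad
E_{\beta,K}(v)=\int_{\partial K}|\beta\cdot n|[v]^2+\mu|v|_{1,K}^2,
$$
where the gradient is taken elementwise. For $v\in V$ of bounded support, (3.1), the coercivity of $d_a$ and the definition of $A$ give
$$
\sum_KE_{\beta,K}(v)\lesssim(Av,v)+\varepsilon\|v\|^2, \tag{5.1}
$$
$$
\|Av-P(\beta\cdot\nabla v)\|_K^2\lesssim E_{\beta,K}(v). \tag{5.2}
$$

### 5.1 Weighted estimates

**Lemma 5.1.**  *There are $\kappa_0,C_1>0$ with the following property. Let $\psi,m$ be positive and locally Lipschitz, with*
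$$
m\le-\beta\cdot\nabla\psi,\qquad|\nabla\psi|\le5m,\qquad m\le\kappa_0\psi,\qquad\max_{K^*}m\le2\min_{K^*}m\quad\text{for all }K .
$$
*Then every $v\in V$ of bounded support satisfies*
$$
(Av,\psi v)\ge\frac14\int mv^2-C_1\varepsilon\int\psi v^2 .
$$

*Proof.* Write $m_K,\psi_K$ for the values at the barycentre, and put $z=\psi v-P(\psi v)$. Since $P$ fixes $\psi_Kv$, we have $\|z\|_{L^\infty(K)}\lesssim m_K\|v\|_K$. Also
$$
(Av,\psi v)=b_{\psi\beta}(v,v)-b_\beta(v,z)+\mu\,d_a(v,P(\psi v)).
$$

By (3.1), the first term is at least
$$
\frac12\int mv^2-\varepsilon\int\psi v^2+\frac14\sum_K\int_{\partial K}\psi|\beta\cdot n|[v]^2 .
$$

In the volume part of $b_\beta(v,z)$ we may subtract a constant from $\beta$ on each triangle, because $Pz=0$. This part is therefore $O(\varepsilon\int\psi v^2)$. By Young's inequality, the edge part is bounded by the jump sum above plus $C\sum_Kt_K^2$, where $t_K=m_K\psi_K^{-1/2}\|v\|_{K^*}$.

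Finally, write $d_a=\sum_Kd_K$, sharing each edge term equally between its two triangles. Then $|d_K(v,v')|\lesssim|v|_{1,K}|v'|_{1,K}$. Define $\tilde v=\psi_K^{1/2}v$ on each $K$. On $K^*$, both $\psi_K^{1/2}v$ and $\psi_K^{-1/2}P(\psi v)$ differ from $\tilde v$ by $O(t_K)$ in $L^2$. Coercivity gives
$$
d_a(v,P(\psi v))\ge d_a(\tilde v,\tilde v)-C\sum_K\big(|\tilde v|_{1,K}+t_K\big)t_K\ge-C\sum_Kt_K^2 .
$$
Since $\sum_Kt_K^2\lesssim\kappa_0\int mv^2$, the claim holds for small $\kappa_0$. ∎

Put
$$
\zeta_y(x)=\tfrac18|x_2-y_2|-(x_1-y_1).
$$
For a small fixed $\kappa\le1$, the lemma applies to $\psi=e^{\kappa\zeta}$ and $m=\kappa\psi/4$, where $\zeta=\zeta_y$ or $\zeta=-x_1$.

Let $R$ be the least integer with
$$
e^{-\kappa R/4}\le\varepsilon^{10}.
$$
Thus $R$ is of order $|\log\varepsilon|$. We write $X\preceq Y$ if $X\le CR^{p}Y$ for an exponent $p$ depending only on $k$. We shall often use that the norm of a polynomial of degree $k$ on a disc of radius $O(R)$ is $\preceq$ its norm on any triangle or unit disc inside it.

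Let $D$ be the union of the blocks with $|j|\le4/\varepsilon$, and let $V_D$ be the subspace of $V$ supported in $D$. Put $\lambda=(C_1+2)\varepsilon$, and let $S$ be the inverse of $v\mapsto1_D(\lambda+A)v$ on $V_D$. By (5.1), $\|S\|\le1/\varepsilon$.

Let $S^s$ be the same operator for the configuration in which all $\omega_y$ with $y_1\le s$ are replaced by one fixed value.

**Lemma 5.2.** *Let $g\in V_D$.*

*(a) For $\zeta=\zeta_y$ or $\zeta=-x_1$, we have $\|e^{\kappa\zeta/2}Sg\|\lesssim\|e^{\kappa\zeta/2}g\|$.*

*(b) If $g$ is supported in a strip $\Sigma=\{|x_1-s|\le T\}$ with $T\ge1$, then $\|Sg\|_\Sigma\lesssim T\|g\|$.*

*(c) If $g$ is supported in $\{x_1\ge s+R/2\}$, then $\|Sg-S^sg\|\lesssim\varepsilon^9\|g\|$.*

*Proof.* Lemma 5.1 gives $\int m(Sg)^2\le4(g,\psi Sg)$, and (a) follows.

For (b) we may assume that $T$ is large. Take $\psi=2-\tanh((x_1-s)/T)$ and $m=|\nabla\psi|/2$. Then $\psi\le3$, and $m\gtrsim1/T$ on $\Sigma$.

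For (c), let $v$ be the part of $Sg$ on the blocks with $j_1>s+\ell_0$. By (a), $\|Sg-v\|\lesssim\varepsilon^{10}\|g\|$. The triangles carrying $v$ and their neighbours are common to both meshes. On either mesh, therefore, $1_D(\lambda+A)v$ differs from $g$ by $O(\varepsilon^{10}\|g\|)$. Now apply $S^s$. ∎

### 5.2 Functions with small dissipation

For a constant vector $b$ with $\frac12\le|b|\le2$, put
$$
|v|_{b,K}^2=\|b\cdot\nabla v\|_K^2+E_{b,K}(v),
$$
and let $\mathcal I_b$ be the space of polynomials $p$ of degree at most $k$ with $b\cdot\nabla p=0$. The next lemma is the only place where (M4) is used.

**Lemma 5.3.** *Let $Q$ be a square of side $T\ge1$. With probability at least $1-CT^2e^{-T}$, every $v\in V$ satisfies*
$$
\inf_{p\in\mathcal I_b}\|v-p\|_Q^2\lesssim T^{2k+4}\sum_{\operatorname{dist}(K,Q)\le CT}|v|_{b,K}^2 .
$$

*Proof.* Call an edge *bad* if $|b\cdot n|<\theta|b|$. By (M3), for small $\theta$ at most two bad edges meet at a vertex, and they point in nearly opposite directions. The bad edges thus form disjoint simple paths, monotone in the direction $b$.

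Consider the expected number of edges meeting a unit lattice square whose direction lies in a given set. This is a finite measure on directions, and by (M4) it has no atoms. Hence the probability $\delta$ that such a square meets a bad edge tends to zero with $\theta$, uniformly in $b$.

A bad path of diameter at least $T$ passes through a self-avoiding sequence of $N\gtrsim T$ touching unit squares. There are at most $8^N$ such sequences from a given square. By (M2), each contains $cN$ squares whose triangles are independent. For a sufficiently small fixed $\theta$, we have $8^N\delta^{cN}\lesssim e^{-T}$. With the stated probability, therefore, all bad paths coming within distance $\ell$ of $Q$ have diameter $O(T)$.

On this event, any two triangles meeting $Q$ are joined by a chain of $O(T^2)$ triangles within distance $O(T)$ of $Q$ which crosses no bad edge. Indeed, instead of crossing a bad path one can walk around it, since every other edge with an endpoint on it is good.

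On each $K$ there is $p_K\in\mathcal I_b$ with $\|v-p_K\|_K\lesssim\|b\cdot\nabla v\|_K$. Suppose that $K$ and $K'$ share a good edge. Then $p_K-p_{K'}$ is a polynomial in the single variable orthogonal to $b$, and it is bounded by $C(|v|_{b,K}+|v|_{b,K'})$ on an interval of length $\gtrsim\theta$. On $Q$ it is at most $CT^k$ times larger. Summing along the chains and integrating over $Q$ proves the lemma. ∎

### 5.3 A cell problem with finite memory

In this subsection and the next, $\pi=(b,a)$ is a constant admissible pair, $A=A_\pi$, and $\eta=\eta^\alpha$.

For stationary random functions put
$$
\langle v,z\rangle=\mathbb E(v_0,z_0)=\mathbb E\int_{[0,1]^2}vz,\qquad\|v\|_s^2=\langle v,v\rangle,\qquad|v|_b^2=\mathbb E\sum_{K\subset\text{block }0}|v|_{b,K}^2 .
$$
Apply (3.1) and (5.1) to restrictions to large squares, take expectations and divide by the area. In the limit we obtain
$$
\langle Av,1\rangle=0,\qquad A_{b,a}^*=A_{-b,a},\qquad\mathbb E\sum_{K\subset\text{block }0}E_{b,K}(v)\lesssim\langle Av,v\rangle \tag{5.3}
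$$
on stationary elements of $V$. The first identity holds for $v=\eta$ as well.

Define the window
$$
W=\{y\in\mathbb Z^2:|y_1|\le R,\ |y_2|\le16R\}.
$$
Let $H$ be the Hilbert space of stationary $v\in V$ with $\|v\|_s<\infty$ for which $v_j$ depends only on the variables indexed by $j+W$. The orthogonal projection onto $H$ is
$$
(\Pi v)_j=\mathbb E[v_j\mid\omega_y,\ y\in j+W].
$$
Let $H_0=\{v\in H:\langle v,1\rangle=0\}$.

**Lemma 5.4.** *There is a unique $\chi^\pi\in H_0$ such that $\rho^\pi=A_\pi(\eta+\chi^\pi)$ satisfies $\Pi\rho^\pi=0$. Moreover,*
$$
\|\chi^\pi\|_s+\|\rho^\pi\|_s\preceq1,\qquad
\|\chi^\pi-\chi^{\pi'}\|_s+\|\rho^\pi-\rho^{\pi'}\|_s\preceq|\pi-\pi'| .
$$

*Proof.* We first prove the Poincaré inequality
$$
\|v\|_s\preceq|v|_b\qquad(v\in H_0). \tag{5.4}
$$
For $T=CR$ with $C$ large, the variables $v(x)$ and $v(x+Tb)$ are independent. Hence
$$
\operatorname{Var}v(x)\le\mathbb E|v(x+Tb)-v(x)|^2 .
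$$
The difference on the right is the integral of $b\cdot\nabla v$ along the segment plus $O(T)$ jumps. When we integrate over $x\in[0,1]^2$, each edge acquires the weight $|b\cdot n|$. Thus $\bar v=\mathbb Ev$ satisfies $\|v-\bar v\|_s\preceq|v|_b$.

Choose a square $Q\supset[0,2]^2$ of fixed size for which the event in Lemma 5.3 has probability at least $\frac12$. Averaging over that event shows that $\|\bar v-p\|_Q\preceq|v|_b$ for some deterministic polynomial $p$ of degree at most $k$.

Since $\bar v$ is periodic, $p(\cdot+e_i)-p$ obeys the same bound on $[0,1]^2$ for $i=1,2$. A periodic polynomial is constant, so by equivalence of norms $p$ is within this bound of a constant. As $\bar v$ has mean zero, (5.4) follows.

Now let $v\in H_0$. Since $b\cdot\nabla v\in H$, (5.2) and (5.3) give
$$
|v|_b^2\lesssim\|\Pi Av\|_s^2+\langle Av,v\rangle\lesssim\|\Pi Av\|_s\|v\|_s .
$$
Together with (5.4), this shows that $\|v\|_s\preceq\|\Pi Av\|_s$. The same argument applies to the adjoint. Hence $\Pi A$ is invertible on $H_0$, with inverse of norm $\preceq1$.

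We have $A\eta\in H_0$, so we may take $\chi^\pi=-(\Pi A)^{-1}A\eta$. The dependence on $\pi$ follows from (3.2) and the resolvent identity. ∎

### 5.4 The residual as a sum of martingale differences

The residual $\rho=\rho^\pi$ need not be small. We now show that it consists of centred contributions, each located well downstream of the variable which produces it.

Order $\mathbb Z^2$ lexicographically, comparing first coordinates first. Let $\mathcal F_y$ and $\mathcal F_y^+$ be generated by the $\omega_{y'}$ with $y'\ge y$ and $y'>y$, respectively. Using conditional expectations with values in $L^2(\mathbb R^2)$, set
$$
g_{y,j}=\mathbb E[\rho_j\mid\mathcal F_y]-\mathbb E[\rho_j\mid\mathcal F_y^+].
$$
The function $\rho_j$ has mean zero and depends only on the variables in $j+W^+$, where $W^+=W+[-\ell_0,\ell_0]^2$. Hence $g_{y,j}=0$ unless $y\in j+W^+$, and
$$
\rho_j=\sum_{y\in j+W^+}g_{y,j}. \tag{5.5}
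$$

Put
$$
G_y=\sum_jg_{y,j},\qquad g_y=\sum_{j_1>y_1+R}g_{y,j}.
$$
Directly from the definitions:

- $g_y$ belongs to $V$ and is supported on the blocks with $R<j_1-y_1\le R+\ell_0$ and $|j_2-y_2|\le16R+\ell_0$.
- $g_y$ is $\mathcal F_y$-measurable, and $\mathbb E[g_y\mid\mathcal F_y^+]=0$.
- $g_y$ depends only on variables whose first coordinate is at most $y_1+3R$.

We also need $g_y$ to be almost orthogonal to $\mathcal I_b$. To measure this, define
$$
|p|_y=\mu\|\nabla p\|_{B_1(y)}+\varepsilon\|p\|_{B_1(y)},\qquad
\|g\|_y=\|g\|+\sup_{0\ne p\in\mathcal I_b}\frac{|(g,p)|}{|p|_y}.
$$

**Lemma 5.5.** *We have $\|G_y-g_y\|_{\mathbb E}\preceq\varepsilon^{10}$ and $\mathbb E\|g_y\|_y^2\preceq1$.*

*Proof.* Write $\chi=\chi^\pi$. Let $\omega^y$ be $\omega$ with $\omega_y$ replaced by an independent copy, and put
$$
v=\sum_{|j-y|>\ell_0}\big(\chi_j(\omega)-\chi_j(\omega^y)\big).
$$
This function has bounded support and is piecewise polynomial on both meshes.

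Let $\psi=e^{\kappa\zeta_y}$. The function $v_j$ depends only on the variables in $j+W$ and on the independent copy. Hence $\Pi\rho=0$ implies $\mathbb E(\rho_j(\omega),\psi v_j)=0$. By symmetry, the same holds with $\rho_j(\omega^y)$.

For $|j-y|>\ell_0$, the difference $\rho_j(\omega)-\rho_j(\omega^y)$ equals $(Av)_j$, apart from the coupling with the boundedly many omitted blocks. Near those blocks $\psi$ is bounded. Therefore $\mathbb E(Av,\psi v)\lesssim\|\chi\|_s^2$. Lemma 5.1, with Lipschitz constant zero, gives
$$
\mathbb E\int e^{\kappa\zeta_y}v^2\preceq1 . \tag{5.6}
$$

Fix $j$, and let $Y$ be the set of lattice points $y\in j+(W^+\setminus W)$ with $y_1\ge j_1-R$. For $y\in Y$, either $y_1>j_1+R$ or $|y_2-j_2|>16R$. In both cases $\zeta_y(j)\ge R$, so (5.6) yields
$$
\|\rho_j(\omega)-\rho_j(\omega^y)\|_{\mathbb E}\preceq\varepsilon^{10}.
$$
Let $\tilde\rho_j$ be the average of $\rho_j$ over the variables in $Y$. Averaging one variable at a time shows that $\|\rho_j-\tilde\rho_j\|_{\mathbb E}\preceq\varepsilon^{10}$.

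The conditional expectation of $\tilde\rho_j$, given all variables with first coordinate at least $j_1-R$, is $(\Pi\rho)_j=0$. It follows that $\|g_{y,j}\|_{\mathbb E}\preceq\varepsilon^{10}$ whenever $y_1\ge j_1-R$. This proves the first claim.

For the second, let $p\in\mathcal I_b$ and $z=\eta+\chi$. We have
$$
(G_y,p)=\mathbb E\big[(\rho(\omega)-\rho(\omega^y),p)\mid\mathcal F_y\big].
$$
Evaluate the inner product on a large union of blocks around $y$. Since $p$ is continuous and $b\cdot\nabla p=0$, the advective terms reduce to the upwind flux through the boundary of this union. That flux is the same for $\omega$ and $\omega^y$.

The diffusive terms differ only within distance $O(R)$ of $y$, and there $|d_K(z,p)|\lesssim\|z\|_{K^*}\|\nabla p\|_{K^*}$. Hence
$$
|(\rho(\omega)-\rho(\omega^y),p)|\preceq|p|_y\big(\|z(\omega)\|_{B_{CR}(y)}+\|z(\omega^y)\|_{B_{CR}(y)}\big).
$$
By Lemma 5.4, $\mathbb E\|G_y\|_y^2\preceq1$. Finally, $\|G_y-g_y\|_y\preceq\varepsilon^{-1}\|G_y-g_y\|$, and the first claim completes the proof. ∎

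### 5.5 Propagation of the martingale differences

We return to the variable coefficients $\pi(x)=(\beta(x),a(x))$. For lattice points $y\in B_{1/\varepsilon}$, we form $g_y$, $G_y$ and $\|\cdot\|_y$ with the constant pair $\pi(y)$. Sums over $y$ in the next lemma run over these points.

**Lemma 5.6.** *The function $G=\sum_y\phi(y)g_y$ satisfies $\|SG\|_{\mathbb E}\preceq\varepsilon^{-1}$.*

*Proof.* *Step 1: orthogonality.* By Lemma 5.2(c), $\|Sg_y-S^{y_1}g_y\|_{\mathbb E}\preceq\varepsilon^9$. The operator $S^{y_1}$ is $\mathcal F_y^+$-measurable. The functions $S^{y_1}g_y$ are therefore martingale differences, and hence mutually orthogonal in mean square. There are $O(\varepsilon^{-2})$ of them, so
$$
\|SG\|_{\mathbb E}^2\preceq1+\sum_y\|Sg_y\|_{\mathbb E}^2 . \tag{5.7}
$$

*Step 2: moving the source downstream.* Let $Q_y$ be the union of the blocks with $|j_1-y_1-4R|\le\ell_0$ and $|j_2-y_2|\le49R$. Put
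$$
N_y=\sup\{\|Sg\|:\ g\in V\text{ supported in }Q_y,\ \|g\|_y\le1\}.
$$
We claim that
$$
\|Sg_y\|\preceq(1+N_y)\|g_y\|_y . \tag{5.8}
$$

Let $v$ be the part of $Sg_y$ on the blocks with $-2R\le j_1-y_1\le4R$ and $|j_2-y_2|\le48R$. By Lemma 5.2(b), $\|v\|\preceq\|g_y\|$. We have
$$
(\lambda+A)v=g_y+g'+g'',
$$
where $g'$ is supported in $Q_y$, and $g''$ is supported near the other three sides of this rectangle. Near those sides $\zeta_y\ge2R-C$, whereas $\zeta_y\le R+C$ on the support of $g_y$. Lemma 5.2(a) gives $\|g''\|\lesssim\varepsilon^{10}\|g_y\|$.

Let $p\in\mathcal I_{\beta(y)}$. The advective part of $(A_{\pi(y)}v,p)$ vanishes, and the diffusive part is $\preceq\mu\|v\|\|\nabla p\|_{B_1(y)}$. Also $\lambda+|\pi-\pi(y)|\preceq\varepsilon$ near the support of $v$. Thus $\|(\lambda+A)v\|_y\preceq\|v\|$, and so $\|g'\|_y\preceq\|g_y\|_y$. Since $Sg_y=v-Sg'-Sg''$, we obtain (5.8).

By Lemma 5.2(c), $N_y$ changes by at most $C\varepsilon^9$ if $S$ is replaced by $S^{y_1+3R}$. After this replacement it depends only on variables with first coordinate greater than $y_1+3R$, so it is independent of $g_y$. Lemma 5.5 and (5.8) therefore give
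$$
\|Sg_y\|_{\mathbb E}^2\preceq1+\mathbb EN_y^2 . \tag{5.9}
$$

*Step 3: a Hilbert–Schmidt bound.* Choose an orthonormal basis $(\varphi_i)$ of $V_D$, each member of which is supported on one triangle. It has $O(\varepsilon^{-2})$ members. Put $z_i=S^*\varphi_i$. By (5.1) and Lemma 5.2(b),
$$
\varepsilon\|z_i\|^2+\sum_KE_{\beta,K}(z_i)\lesssim((\lambda+A)z_i,z_i)=(z_i,\varphi_i)=(\varphi_i,S\varphi_i)\lesssim1 .
$$
Consequently the numbers
$$
F_{i,K}=\|\varphi_i\|_K^2+\varepsilon\|z_i\|_{K^*}^2+E_{\beta,K}(z_i)
$$
satisfy $\sum_KF_{i,K}\lesssim1$ for each $i$.

By (3.1), the equation for $z_i$ in $D$ reads
$$
\lambda z_i+A_{-\beta,a}z_i-P(z_i\operatorname{div}\beta)=\varphi_i .
$$
Estimate (5.2) holds equally for $-\beta$. It shows that $|z_i|_{\beta(y),K}^2\preceq F_{i,K}$ whenever $K$ is within distance $O(R)$ of $y$.

If $g$ is as in the definition of $N_y$, then for every $p\in\mathcal I_{\beta(y)}$,
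$$
|(Sg,\varphi_i)|=|(g,z_i)|\le\|z_i-p\|_{Q_y}+|p|_y .
$$
For any triangle $K\subset Q_y$,
$$
|p|_y\preceq\|z_i-p\|_K+\mu\|\nabla z_i\|_K+\varepsilon\|z_i\|_K .
$$
Apply Lemma 5.3 to a square of side $CR$ containing $Q_y$, and sum over $i$. Outside an event of probability $\preceq\varepsilon^{10}$, we obtain
$$
N_y^2\preceq\sum_i\ \sum_{\operatorname{dist}(K,y)\le CR}F_{i,K}.
$$
On the exceptional event we use $N_y\le1/\varepsilon$. Each $K$ occurs for $O(R^2)$ values of $y$, so
$$
\sum_y\mathbb EN_y^2\preceq1+\mathbb E\sum_i\sum_KF_{i,K}\preceq\varepsilon^{-2}.
$$
Together with (5.7) and (5.9), this proves the lemma. ∎

*Proof of Proposition 4.4.* Put
$$
\chi^{\rm loc}=\sum_j\phi(j)\chi_j^{\pi(j)},\qquad v=\sum_j\phi(j)\eta_j+\chi^{\rm loc}.
$$
By Lemma 5.4, $\|\chi^{\rm loc}\|_{\mathbb E}\preceq\varepsilon^{-1}$.

The functions $\phi$ and $\pi$ change by $O(\varepsilon)$ between neighbouring blocks. Hence (3.2) and Lemma 5.4 give
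$$
\big\|(Av)_j-\phi(j)\rho_j^{\pi(j)}\big\|_{\mathbb E}\preceq\varepsilon .
$$
Expand $\rho_j^{\pi(j)}$ by (5.5). In each term $|y-j|\lesssim R$, so replacing $\phi(j)g_{y,j}^{\pi(j)}$ by $\phi(y)g_{y,j}^{\pi(y)}$ costs $\preceq\varepsilon$, again by Lemma 5.4.

These errors are supported within distance $\ell_0$ of $j$, and only $O(\varepsilon^{-2})$ values of $j$ contribute. Therefore $\|Av-\sum_y\phi(y)G_y\|_{\mathbb E}\preceq1$. By Lemma 5.5,
$$
\|Av-G\|_{\mathbb E}\preceq1 .
$$

Let $\theta$ be an $\varepsilon$-Lipschitz cut-off which equals $1$ on $B_{2/\varepsilon}$ and vanishes outside $B_{3/\varepsilon}$. Put $z=\sum_j\theta(j)(SG)_j$. In $D$ we have $ASG=G-\lambda SG$, and $\theta(j)=1$ on the blocks carrying $G$. By (3.2),
$$
\|z\|\le\|SG\|,\qquad\|Az-G\|\lesssim\varepsilon\|SG\| .
$$
Lemma 5.6 shows that $\chi=\chi^{\rm loc}-z$ has all the required properties. ∎

This completes the proof of Theorem 4.1.

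## 6. Extensions

The proof applies unchanged to periodic problems in the plane, with $\xi$ the identity. It also covers evolution problems, because $I_h$ is linear.

**Corollary 6.1.** *Let $u\in C^1([0,T];W^{k+2,\infty}(\Gamma))$ solve*
$$
\partial_tu-\nu\Delta u+w\cdot\nabla u+\sigma u=f,
$$
*with $w$ independent of time and $\sigma$ bounded. Condition (2.1) is not required. Let $u_h$ be the semidiscrete DG solution with $u_h(0)=P_hu(0)$ on a locally homogeneous family. Then, uniformly in $\nu$,*
$$
\Big(\mathbb E\sup_{t\le T}\|u(t)-u_h(t)\|^2\Big)^{1/2}\le C(T)|\log h|^qh^{k+1}\|u\|_{C^1([0,T];W^{k+2,\infty})}.
$$

*Proof.* Put $v=u-I_hu$ and test the error equation with $u_h-I_hu$. Lemma 3.1 and Gronwall's inequality bound $\sup_t\|u-u_h\|$ by a constant times
$$
\|u(0)-P_hu(0)\|+\|v(0)\|+\int_0^T\big(\|\partial_tv\|+\|v\|+\|L_w(v,\cdot)\|_*\big)\,dt .
$$
Apply Lemma 4.2 to $u$ and $\partial_tu$, and use Minkowski's inequality. ∎

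For linear elements the scheme may be assembled entirely on the flat triangles. Use the IP form of Dedner et al. (2013) on $\Gamma_h$, in which each gradient is paired with the conormal of its own triangle, and use the data $\sigma\circ\xi$ and $f\circ\xi$. For the upwind form take a piecewise Lipschitz tangential field $w_h$ on $\Gamma_h$ with continuous conormal flux. Assume that its Piola transform $\tilde w$ to $\Gamma$ satisfies
$$
|\tilde w-w|+h|\operatorname{div}(\tilde w-w)|\lesssim h^2 .
$$

**Corollary 6.2.** *For $k=1$, the lifted solution $u_h^l$ of this scheme satisfies*
$$
\|u-u_h^l\|_{\mathbb E}\lesssim|\log h|^qh^2\|u\|_{W^{3,\infty}(\Gamma)}
$$
*on locally homogeneous families, uniformly in $\nu\in[0,1]$.*

*Proof.* After lifting, the upwind form is $b_{\tilde w}$. By the geometric estimates in Sections 3 and 4 of Dedner et al. (2013), the area element changes by a factor $1+O(h^2)$, and the lifted IP form differs from $a_h(v,z)$ by $O(h^2|v|_{DG}|z|_{DG})$ on $V_h$. The scheme therefore remains coercive with respect to $\|z\|^2+\nu|z|_{DG}^2$ for small $h$.

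The error equation in the proof of Theorem 4.1 acquires terms bounded by
$$
Ch^2\big(|I_hu|_{DG}+\|I_hu\|+\|f\|\big)\big(\|z\|+\nu|z|_{DG}\big).
$$
By Lemma 4.2 and an inverse inequality applied to $I_hu-P_hu$, the first bracket is $O(\|u\|_{W^{3,\infty}})$ in mean square. The claim follows. ∎

Some questions remain open. We have not tried to minimise the exponent $q$, and we do not know whether the logarithm can be removed. Boundaries, time-dependent velocities and nonlinear fluxes are not covered. Finally, Theorem 4.1 is a statement about typical meshes and does not certify a given deterministic mesh. In view of Peterson's examples, shape regularity alone cannot do so.
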